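\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{On large gaps between consecutive almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

The lower bound for the largest gap between consecutive primes has been improved several times since 2014. Much less is known about the same question for almost primes. Let $\omega(n)$ be the number of distinct prime factors of $n$. For a given $r\ge 1$ let
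\beq
\label{eq:1.1}
u_1<u_2<\dots\ \text{ be the positive integers with }\ \omega(u_n)\le r,
\eeq
and put
\beq
\label{eq:1.2}
G_r(X)=\max_{u_{n+1}\le X}(u_{n+1}-u_n).
\eeq
Erd\H os asked, in the first case $r=2$ beyond the prime powers, whether
\beq
\label{eq:1.3}
\limsup_{n\to\infty}\frac{u_{n+1}-u_n}{\log n}=\infty
\eeq
(see \cite[Problem 1139]{Blo}). We shall prove \eqref{eq:1.3} for every $r$. Counting prime factors with multiplicity makes the sequence \eqref{eq:1.1} thinner, so all our results hold under that convention too.

For the primes, \eqref{eq:1.3} is the theorem of Westzynthius \cite{Wes}. Let $G(X)$ be the largest gap between primes up to $X$, and write $\log_\nu$ for the logarithm iterated $\nu$ times. The estimates of Erd\H os \cite{Erd1} and Rankin \cite{Ran} were improved by an unbounded factor in \cite{FGKT} and \cite{May2}, after which Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} obtained
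\beq
\label{eq:1.4}
G(X)\gg \frac{\log X\log_2X\log_4X}{\log_3X}.
\eeq
A preprint of OpenAI \cite{Ope1} from 2026 gives
\beq
\label{eq:1.5}
G(X)\gg \frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2};
\eeq
see \cite{Fre} for an account of these developments.

For fixed $r\ge2$ the average gap in \eqref{eq:1.1} has order $\log X/(\log_2X)^{r-1}$, by a theorem of Landau. One does better by starting from a multiple of all small primes and giving new prime divisors to those of the following integers which have too few. This yields
\beq
\label{eq:1.6}
G_r(X)\gg_r \frac{\log X}{(\log_3X)^{r-2}}.
\eeq
The classical way to reach \eqref{eq:1.3} would be to cover $[1,Cy]$ at least $r$ times, with $C$ arbitrarily large, by one residue class for each prime $p\le y$. Already for $C=1$ this is a problem of Erd\H os (\cite{Erd2}, \cite[Problem 689]{Blo}); with $r=10$ it is Problem 45 in the list of Green \cite{Gre}. To our recollection, arguments for the double covering and for \eqref{eq:1.3} with $r=2$ were circulated informally in 2026, and we claim no priority for that qualitative statement. For large $r$ we know of no earlier proof even of $G_r(X)\gg_r\log X$.

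Our main result avoids the covering problem and gains a power of $\log_2X$ for every $r$.

\begin{theorem}
\label{th:1}
There is an absolute constant $c_1>0$ such that for every $r\ge2$ and $X>X_0(r)$
\beq
\label{eq:1.7}
G_r(X)\ge c_1\log X\,(\log_2X)^{2^{2-r}}.
\eeq
In particular, \eqref{eq:1.3} is true for every $r$.
\end{theorem}

Thus $G_2(X)\gg\log X\log_2X$, which is larger than the bound \eqref{eq:1.4} for the primes themselves. At $r=1$ the exponent $2^{2-r}$ would agree with the exponent of $\log_2X$ in \eqref{eq:1.5}.

With half of this exponent we can treat the values of any polynomial, and the shifts need not be consecutive.

\begin{theorem}
\label{th:2}
For every non-constant $f\in\mathbb Z[x]$ there is a constant $c_f>0$ with the following property. Let $r\ge1$, $X>X_0(f,r)$, and let $\HH\subset[-2X,2X]$ be a set of integers with
\beq
\label{eq:1.8}
|\HH|\le c_f\log X\,(\log_2X)^{2^{1-r}}.
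\eeq
Then there is an integer $n\in(X,2X]$ such that each of the numbers $f(n+h)$, $h\in\HH$, is non-zero and has more than $r$ distinct prime factors.
\end{theorem}

The case $r=1$ concerns strings of composite values of polynomials. Strings of length $\log X(\log_2X)^\delta$ with a small $\delta>0$ were found in \cite{FKMPT} and \cite{FG}; for work subsequent to \cite{Ope1} see Radomskii \cite{Rad1}. Here and in the next two statements our interest is in $r\ge2$.

Pomerance \cite{Pom} proved that for every $q$ some reduced class modulo $q$ contains no prime below $(e^\gamma+o(1))\varphi(q)\log q$. A larger bound holds even for almost primes.

\begin{theorem}
\label{th:3}
There is an absolute constant $c_2>0$ with the following property. For every $r\ge1$ and every integer $q>q_0(r)$ there is an $a$ with $(a,q)=1$ such that every positive integer $m\equiv a\pmod q$ with $\omega(m)\le r$ satisfies
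\beq
\label{eq:1.9}
m\ge c_2\,\varphi(q)\log q\,(\log_2q)^{2^{1-r}}.
\eeq
\end{theorem}

Theorem \ref{th:2} also shows that no set with counting function $O(\log x)$ is an additive complement of the almost primes. For complements of the primes, see \cite{Rad2}.

\begin{corollary}
\label{cor:1}
Let $r\ge1$, and let $\mathcal A$ be a set of non-negative integers such that every large integer has the form $a+u_n$ with $a\in\mathcal A$. Then for all large $x$
\beq
\label{eq:1.10}
|\mathcal A\cap[0,x]|\gg\log x\,(\log_2x)^{2^{1-r}}.
\eeq
\end{corollary}

The plan of the proofs is that of \cite{Ope1}. We first fix $n$ modulo the primes up to about $\log X$. Inside this residue class a sieve weight then finds an $n$ for which much larger primes supply the missing divisors. In \cite{Ope1} every remaining integer needs just one divisor. The new ingredient here is a weight which forces any prescribed number of divisors (Lemma \ref{lem:1}). Apart from classical estimates of Mertens type and a standard bound for multiplicative functions, the paper is self-contained.

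\section{Uniform forms of Theorems \ref{th:1}--\ref{th:3}}
\label{sec:2}

The constants $c_1$, $c_2$, $c_f$ do not depend on $r$, and $r$ may be allowed to grow in the range
\beq
\label{eq:2.1}
2^r\le\frac{\log_3X}{\log_4X}.
\eeq
We shall prove the theorems in the following form.

\smallskip\noindent
{\bf Theorem 1$'$.} {\it The bound \eqref{eq:1.7} holds for all $X>X_0$ and all $r\ge2$ satisfying \eqref{eq:2.1}, where $X_0$ is absolute.}

\smallskip\noindent
{\bf Theorem 2$'$.} {\it The assertion of Theorem \ref{th:2} holds for all $X>X_0(f)$ and all $r\ge1$ satisfying \eqref{eq:2.1}.}

\smallskip\noindent
{\bf Theorem 3$'$.} {\it The assertion of Theorem \ref{th:3} holds for all $q>q_0$ and all $r\ge1$ satisfying \eqref{eq:2.1} with $X=q$, where $q_0$ is absolute.}

\smallskip
Under \eqref{eq:2.1} we have $(\log_2X)^{2^{2-r}}\ge(\log_3X)^4$. The largest admissible $r$ in Theorem 1$'$ therefore gives

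\begin{corollary}
\label{cor:2}
For large $X$ there are at least $\log X(\log_3X)^3$ consecutive positive integers below $X$ each of which has more than $(\log_4X-\log_5X)/\log2$ distinct prime factors.
\end{corollary}

\section{A sieve theorem}
\label{sec:3}

Let $B\ge1$ be an integer, let $N>N_0(B)$, and put
\beq
\label{eq:3.1}
\LL=\log N,\qquad w=\LL^6,\qquad Z=\exp(\LL^{1/4}).
\eeq
The letter $p$ is reserved for primes. Let $\PP$ be a set of primes in $(w,Z]$, let $\Pi$ be their product, and let $k\le\LL^2$. For every $p\in\PP$ we are given \emph{pairwise disjoint} sets $A_{p,1},\dots,A_{p,k}\subset\mathbb Z/p\mathbb Z$ of the same size $\rho(p)$, where $1\le\rho(p)\le B$ and
\beq
\label{eq:3.2}
\biggl|\sum_{p\in\PP,\ p\le v}\frac{\rho(p)}p-\log\frac{\log v}{\log w}\biggr|\le1\qquad(w\le v\le Z).
\eeq
Finally, $\NN$ is a finite set of integers such that $|\NN|\ge N$ and
\beq
\label{eq:3.3}
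\biggl|\#\{n\in\NN:\ n\equiv a\ (\mathrm{mod}\ d)\}-\frac{|\NN|}d\biggr|\le N^{1/10}\quad\text{for all $a$ and all }d\mid\Pi.
\eeq

\begin{prop}
There is an absolute constant $c_0>0$ with the following property. In the above situation let $s_1,\dots,s_k$ be positive integers such that
\beq
\label{eq:3.4}
V_i:=(\log\LL)^{2^{1-s_i}}\ge300\quad(1\le i\le k),\qquad \sum_{i=1}^k\frac1{V_i}\le\frac{c_0\LL}{\log\LL}.
\eeq
Then at least $\sqrt N$ elements $n\in\NN$ satisfy
\beq
\label{eq:3.5}
\#\{p\in\PP:\ n\bmod p\in A_{p,i}\}\ge s_i\qquad\text{for every } i=1,\dots,k.
\eeq
\end{prop}

\begin{remark}
The case $s_1=\dots=s_k=1$ is in substance the proposition on short translates of \cite{Ope1}; a related weight appears in \cite{Ope2}. Squaring a truncated product of one-variable weights is the device of Maynard and Tao \cite{May1}. We control the truncation by a Dirichlet form, somewhat as in the eigenvalue method of coding theory \cite{FT, NS}.
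\end{remark}

We work first in a model with independent variables. For $p\in\PP$ let
\beq
\label{eq:3.6}
\gamma_p=\frac{\rho(p)}{p-(k-1)\rho(p)},\qquad t(p)=\sum_{p'\in\PP,\ p'\le p}\gamma_{p'},\qquad T=\sum_{p\in\PP}\gamma_p.
\eeq
We may assume $k\ge1$. Then $1/p\le\gamma_p\le2B/p\le1/3$ and $0\le\gamma_p-\rho(p)/p\le2kB^2/p^2$. Hence \eqref{eq:3.1} and \eqref{eq:3.2} give
\beq
\label{eq:3.7}
\log p\le e^{1+t(p)}\log w,\qquad \frac{\log\LL}5\le T\le\frac{\log\LL}4.
\eeq

Let $\xi=(\xi_p)_{p\in\PP}$ be independent variables with values in $\{0,1\}$ and $\Prob(\xi_p=1)=\gamma_p$. We call $p$ a \emph{hit} if $\xi_p=1$, we call $t(p)$ the \emph{level} of $p$, and we write $J=\sum_p\xi_p$ for the number of hits. If $0\le a<b\le T$, the sum of the $\gamma_p$ with $a<t(p)\le b$ is at least $b-a-1$. Therefore
\beq
\label{eq:3.8}
\Prob\bigl(\text{no hit has its level in }(a,b]\bigr)\le e^{1-(b-a)}.
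\eeq
For a real function $F$ of $\xi$ put $\Delta_pF=F|_{\xi_p=1}-F|_{\xi_p=0}$ and
\beq
\label{eq:3.9}
\mathcal E(F)=\sum_{p\in\PP}\gamma_p\log p\ \E(\Delta_pF)^2.
\eeq

The following lemma is the main step. Its function $F$ decreases slowly with the level of the first hit, much more slowly with the level of the second hit, and so on. Each scale is about the square of the preceding one, which accounts for the exponents in our theorems.

\begin{lemma}
\label{lem:1}
Let $s\ge1$ and $V=(\log\LL)^{2^{1-s}}\ge300$. There is a function $F:\{0,1\}^{\PP}\to[0,1]$ such that
\beq
\label{eq:3.10}
F=0\ \text{ if }\ J<s,\qquad \E F^2\ge\frac12,\qquad \mathcal E(F)\ll\frac{\log\LL}V,
\eeq
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $T_0=0$, $T_1=V/30\ge10$, and $T_{j+1}=6T_j^2$ for $j\ge1$. Then $6T_j=(V/5)^{2^{j-1}}$. From this and \eqref{eq:3.7} we get
\beq
\label{eq:3.11}
6T_s\le T,\qquad \prod_{j=1}^i(3T_j)=\frac{T_{i+1}}{2^iT_1}\quad(i\ge0).
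\eeq
Let $x_j$ be the level of the $j$th smallest hit, with $x_j=T$ if $J<j$. Define
\beq
\label{eq:3.12}
F=\prod_{j=1}^s\psi_j(x_j),\qquad
\psi_j(x)=\begin{cases}1,&x\le T_j,\\ 2-x/T_j,&T_j\le x\le2T_j,\\ 0,&x\ge2T_j.\end{cases}
\eeq
If $J<s$, then $x_s=T>2T_s$ and $F=0$. If each of the intervals $(T_{j-1},T_j]$, $1\le j\le s$, contains the level of a hit, then $F=1$. Since $T_j-T_{j-1}-1\ge5j$, \eqref{eq:3.8} gives $\E F^2\ge1-\sum_{j\ge1}e^{-5j}\ge1/2$.

To estimate $\mathcal E(F)$, fix $p\in\PP$ and let $i$ be the number of hits below $p$. If $i\ge s$, then $\Delta_pF=0$. Suppose $i<s$. Put $y_0=t(p)$, and let $y_m$ be the level of the $m$th hit above $p$, with $y_m=T$ if there is no such hit. The levels $x_1,\dots,x_i$ do not depend on $\xi_p$. For $m\ge1$ we have $x_{i+m}=y_{m-1}$ if $\xi_p=1$, and $x_{i+m}=y_m$ if $\xi_p=0$. Thus both values of $F$ vanish unless
\beq
\label{eq:3.13}
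x_j\le2T_j\quad(1\le j\le i)\qquad\text{and}\qquad t(p)\le2T_{i+1}.
\eeq
As $0\le\psi_j\le1$ and $\psi_j$ has Lipschitz constant $1/T_j$, we also have
\beq
\label{eq:3.14}
|\Delta_pF|\le Y_i:=\sum_{m=1}^{s-i}\frac{y_m-y_{m-1}}{T_{i+m}}.
\eeq

Given $y_{m-1}$, the variables of level greater than $y_{m-1}$ keep their original distribution. The inequality $y_m-y_{m-1}>u$ requires that $y_{m-1}+u<T$ and that no hit has its level in $(y_{m-1},y_{m-1}+u]$. By \eqref{eq:3.8} it has probability at most $e^{1-u}$, whence $\E(y_m-y_{m-1})^2\le2e$. Minkowski's inequality and $T_{j+1}\ge2T_j$ now give, for each fixed $i$,
\beq
\label{eq:3.15}
\E Y_i^2\le\frac{8e}{T_{i+1}^2}.
\eeq

Consider next the event that there are exactly $i$ hits below $p$ and that they satisfy the first condition in \eqref{eq:3.13}. This event is independent of $Y_i$. By \eqref{eq:3.11} its probability is at most
\beq
\label{eq:3.16}
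\prod_{p'<p}(1-\gamma_{p'})\prod_{j=1}^i\ \sum_{t(p')\le2T_j}\frac{\gamma_{p'}}{1-\gamma_{p'}}
\le e^{1-t(p)}\prod_{j=1}^i(3T_j)=e^{1-t(p)}\frac{T_{i+1}}{2^iT_1},
\eeq
where $p'$ runs over $\PP$. The factor $e^{-t(p)}$ cancels the factor $e^{t(p)}$ in \eqref{eq:3.7}. So \eqref{eq:3.13}--\eqref{eq:3.16} yield
\[
\mathcal E(F)\ll\log w\sum_{i=0}^{s-1}\frac{T_{i+1}}{2^iT_1}\cdot\frac1{T_{i+1}^2}\sum_{t(p)\le2T_{i+1}}\gamma_p
\le\frac{2\log w}{T_1}\sum_{i=0}^{s-1}2^{-i}\ll\frac{\log\LL}V.\qedhere
\]
\end{proof}

The functions
\beq
\label{eq:3.17}
\chi_d(\xi)=\prod_{p\mid d}\frac{\xi_p-\gamma_p}{\sqrt{\gamma_p(1-\gamma_p)}}\qquad(d\mid\Pi)
\eeq
form an orthonormal basis for the functions of $\xi$. We write $\widehat F(d)=\E(F\chi_d)$.

\begin{lemma}
\label{lem:2}
Let $\sigma=\LL^{-1/3}$. Every $F:\{0,1\}^\PP\to[0,1]$ satisfies
\beq
\label{eq:3.18}
\sum_{d\mid\Pi}\widehat F(d)^2d^\sigma\le\E F^2+2\sigma\mathcal E(F)+\LL^{-3}.
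\eeq
\end{lemma}

\begin{proof}
The terms with $p\mid d$ in the expansion of $F$ add up to $(\xi_p-\gamma_p)\Delta_pF$. Hence
\[
\sum_{d\mid\Pi}\widehat F(d)^2\log d=\sum_{p\in\PP}\gamma_p(1-\gamma_p)\log p\ \E(\Delta_pF)^2\le\mathcal E(F).
\]
For $d\le e^{1/\sigma}$ we have $d^\sigma\le1+2\sigma\log d$, so these $d$ contribute at most $\E F^2+2\sigma\mathcal E(F)$ to \eqref{eq:3.18}.

If $d>e^{1/\sigma}$, then $\omega(d)>\LL^{1/12}$, because $d\le Z^{\omega(d)}$. For all $d\mid\Pi$ we have $d^\sigma\le2^{\omega(d)}$ and $\widehat F(d)^2\le(\E|\chi_d|)^2\le\prod_{p\mid d}(4\gamma_p)$. By \eqref{eq:3.7} the remaining terms therefore contribute at most
\[
\exp(-\LL^{1/12})\prod_{p\in\PP}(1+8e\gamma_p)\le\exp(8eT-\LL^{1/12})\le\LL^{-3}.\qedhere
\]
\end{proof}

For a real polynomial $Q$ in any number of variables, let $\|Q\|$ be the number obtained by replacing every coefficient by its absolute value and every variable by $B$. This norm is submultiplicative, and $|Q|\le\|Q\|$ whenever the variables lie in $\{0,1\}$.

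\begin{lemma}
\label{lem:3}
Let $1\le s\le\log\LL$. There is a polynomial $M\ge0$ in the variables $\xi_p$ such that
\beq
\label{eq:3.19}
M\ge1\ \text{ if }\ J<s,\qquad \E(M\one_{J\ge s})\le\LL^{-6},\qquad \|M\|\le\exp(\LL^{1/3}).
\eeq
\end{lemma}

\begin{proof}
Let $m=\lceil10\log\LL\rceil$ and
\[
M=\biggl(\frac1{(m-s+1)!}\prod_{j=s}^m(j-J)\biggr)^2.
\]
Then $M\ge1$ for $J<s$, $M=0$ for $s\le J\le m$, and $M=\binom{J-s}{m-s+1}^2\le4^J$ for $J>m$. By \eqref{eq:3.7},
\[
\E(M\one_{J\ge s})\le e^{-m}\,\E(4e)^J\le\exp(10T-m)\le\LL^{-6}.
\]
Finally $\|M\|\le(m+BZ)^{2m}\le\exp(\LL^{1/3})$.
\end{proof}

\begin{proof}[Proof of the Proposition]
Take $k$ independent copies $\xi^{(i)}=(\xi_{p,i})_{p\in\PP}$ of $\xi$. Let $F_i$ and $M_i$ be the functions of $\xi^{(i)}$ given by Lemmas \ref{lem:1} and \ref{lem:3} with $s=s_i$. (The condition $V_i\ge300$ implies $s_i\le\log\LL$.) By \eqref{eq:3.4} and \eqref{eq:3.10} we can fix $c_0$ so that
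\beq
\label{eq:3.20}
\sum_{i=1}^k\mathcal E(F_i)\le\frac\LL{160}.
\eeq
Put $\Phi=F_1\cdots F_k$, $S=\E\Phi^2=\prod_i\E F_i^2>0$, $D=N^{1/20}$, and
\beq
\label{eq:3.21}
\Lambda=\sum_{\substack{d_1,\dots,d_k\mid\Pi\\ d_1\cdots d_k\le D}}\ \prod_{i=1}^k\widehat F_i(d_i)\chi_{d_i}(\xi^{(i)}),\qquad
Q=\Lambda^2\Bigl(1-\sum_{i=1}^kM_i\Bigr).
\eeq
We shall show that $Q$ has a positive mean in the model and then transfer this to $\NN$.

By orthonormality, Lemma \ref{lem:2}, $\E F_i^2\ge1/2$ and \eqref{eq:3.20},
\begin{align}
\label{eq:3.22}
\E(\Phi-\Lambda)^2&\le D^{-\sigma}\prod_{i=1}^k\sum_{d\mid\Pi}\widehat F_i(d)^2d^\sigma\\
&\le S\exp\Bigl(-\frac{\sigma\LL}{20}+4\sigma\sum_{i=1}^k\mathcal E(F_i)+\frac{2k}{\LL^3}\Bigr)
\le S\exp\Bigl(1-\frac{\LL^{2/3}}{40}\Bigr).\nonumber
\end{align}
By \eqref{eq:3.10} and \eqref{eq:3.19} we have $\E(F_i^2M_i)\le\LL^{-6}$, so $\E(\Phi^2M_i)\le2S\LL^{-6}$ by independence. Consequently
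\beq
\label{eq:3.23}
\E(\Lambda^2M_i)\le2\,\E(\Phi^2M_i)+2\|M_i\|\,\E(\Phi-\Lambda)^2\le5S\LL^{-6}.
\eeq

Let $\mathcal C$ be the event that $\sum_i\xi_{p,i}\le1$ for every $p\in\PP$. For $i\ne j$ independence gives $\E(\Phi^2\xi_{p,i}\xi_{p,j})\le4S\gamma_p^2$. Hence, as $N\to\infty$,
\[
\E\bigl(\Phi^2(1-\one_{\mathcal C})\bigr)\le2Sk^2\sum_{p\in\PP}\gamma_p^2\ll\frac{SB^2k^2}w=o(S).
\]
Together with \eqref{eq:3.22} and the triangle inequality in $L^2$, this shows that $\E(\Lambda^2\one_{\mathcal C})\ge(1-o(1))S$. Since $M_i\ge0$, \eqref{eq:3.23} gives
\[
\E(Q\one_{\mathcal C})\ge\E(\Lambda^2\one_{\mathcal C})-\sum_{i=1}^k\E(\Lambda^2M_i)\ge\frac S2,
\]
and therefore
\beq
\label{eq:3.24}
\E(Q\mid\mathcal C)\ge S/2.
\eeq

Next we bound $\|Q\|$. Each factor in \eqref{eq:3.17} has norm at most $(B+1)\sqrt{2p}\le p$, so $\|\chi_d\|\le d$. Each coefficient $\prod_i\widehat F_i(d_i)$ is at most $\sqrt S$ in absolute value. An integer $d$ which is a product of $g$ primes, all greater than $w\ge k$, has at most $k^g\le d$ factorizations $d=d_1\cdots d_k$. So the sum in \eqref{eq:3.21} has at most $D^2$ terms, and
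\beq
\label{eq:3.25}
\|\Lambda\|\le\sqrt S\,D^3,\qquad \|Q\|\le SD^6\bigl(1+k\exp(\LL^{1/3})\bigr)\le SN^{2/5}.
\eeq

For an integer $n$ let $\xi_{p,i}(n)$ be the indicator of $n\bmod p\in A_{p,i}$, and let $Q(n)$ be the value of $Q$ at this point. The choice \eqref{eq:3.6} means that $\gamma_p/(1-\gamma_p)=\rho(p)/(p-k\rho(p))$. It follows that
\[
\Prob(\xi_{p,i}=1\mid\mathcal C)=\frac{\gamma_p/(1-\gamma_p)}{1+k\gamma_p/(1-\gamma_p)}=\frac{\rho(p)}p.
\]
Different primes remain independent after conditioning on $\mathcal C$, and for each $p$ the sets $A_{p,i}$ are disjoint. By the Chinese remainder theorem, the law of $(\xi_{p,i})$ given $\mathcal C$ is thus exactly the law of $(\xi_{p,i}(n))$ for a uniformly chosen $n$ modulo $\Pi$.

A monomial of degree $g$ in the $\xi_{p,i}(n)$ is the indicator of a union of at most $B^g$ residue classes modulo a divisor of $\Pi$. We apply \eqref{eq:3.3} to each monomial of $Q$. By \eqref{eq:3.24} and \eqref{eq:3.25} we obtain
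\beq
\label{eq:3.26}
\sum_{n\in\NN}Q(n)\ge|\NN|\,\E(Q\mid\mathcal C)-N^{1/10}\|Q\|\ge\frac{SN}4.
\eeq
If $n$ violates \eqref{eq:3.5}, then some $M_i$ is at least $1$, and $Q(n)\le0$. For every $n$ we have $Q(n)\le\|\Lambda\|^2\le SN^{3/10}$. Hence at least $N^{7/10}/4\ge\sqrt N$ elements of $\NN$ satisfy \eqref{eq:3.5}.
\end{proof}

\section{The small primes and the Erd\H os--Rankin construction}
\label{sec:4}

In this section $\LL$ is large and
\beq
\label{eq:4.1}
\ell=\log_2\LL,\qquad W=\prod_{p\le\LL}p,\qquad V\ge\ell.
\eeq
In the applications $V=(\log\LL)^{2^{1-r}}$. An integer with $\nu<r$ prime factors up to $\LL$ needs $s=r-\nu$ further ones, and then contributes $V^{-2^\nu}$ to the sum in \eqref{eq:3.4}. We want a residue class modulo $W$ for which the total of these contributions is small. For Theorems \ref{th:2} and \ref{th:3} a random class is enough.

\begin{lemma}
\label{lem:4}
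Let $\nu$ be a finite sum of independent variables with values in $\{0,1\}$, and suppose that $\E\nu\ge\ell-K$, where $K\ge0$. Then
\beq
\label{eq:4.2}
\E\,V^{-2^\nu}\le\frac{e^{K+1}}{V\log\LL}.
\eeq
\end{lemma}

\begin{proof}
For any such sum, independence and $1-x\le e^{-x}$ give
\beq
\label{eq:4.3}
\E\,\ell^{-\nu}\le\exp\bigl(-(1-1/\ell)\,\E\nu\bigr).
\eeq
Under our hypothesis this is at most $e^{K+1-\ell}$. Since $2^\nu\ge\nu+1$ and $V\ge\ell$, we have $V^{-2^\nu}\le V^{-1}\ell^{-\nu}$.
\end{proof}

For consecutive integers the construction of Erd\H os \cite{Erd1} and Rankin \cite{Ran} makes the value $\nu=0$ rare, and this saves another factor $V$. We shall use the standard bound
\beq
\label{eq:4.4}
\sum_{h\le U}g(h)\ll U\exp\Bigl(-\sum_{p\le U}\frac{1-g(p)}p\Bigr)\qquad(U\ge2),
\eeq
valid with an absolute constant for all multiplicative $g$ with $0\le g\le1$ (see \cite[Theorem 01]{HT}).

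\begin{lemma}
\label{lem:5}
Let $\LL\le U\le\LL\log\LL$ and $\ell\le V\le(\log\LL)^{1/2}$. There is a class $b$ modulo $W$ such that the numbers $\nu(h)=\#\{p\le\LL:\ p\mid b+h\}$ satisfy
\beq
\label{eq:4.5}
\sum_{1\le h\le U}V^{-2^{\nu(h)}}\ll\frac U{V^2\log\LL},
\eeq
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $z=\LL^{1/(4\ell)}$, so that $z>\log\LL$. We take $b\equiv0\pmod p$ for $z<p\le\LL$, and choose $b$ uniformly and independently modulo the primes $p\le z$. Then $\nu(h)=\alpha(h)+\beta(h)$, where
\[
\alpha(h)=\#\{p\le z:\ p\mid b+h\},\qquad \beta(h)=\#\{z<p\le\LL:\ p\mid h\}.
\]
Only $\alpha(h)$ is random. By the theorems of Mertens,
\beq
\label{eq:4.6}
\Prob(\alpha(h)=0)\ll\frac1{\log z},\qquad \Prob(\alpha(h)=1)\ll\frac\ell{\log z}.
\eeq

Let $m$ run over the positive integers with no prime factor above $z$, and let $\delta=1/\log z$. Since $p^\delta\le1+2\delta\log p$ for $p\le z$, and $U^{-\delta/2}\le e^{-2\ell}$, Rankin's method gives
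\beq
\label{eq:4.7}
\sum_{m>\sqrt U}\frac1m\le U^{-\delta/2}\prod_{p\le z}(1-p^{\delta-1})^{-1}\ll\frac{\log z}{(\log\LL)^2}\le\frac1{\log\LL}.
\eeq
So $O(U/\log\LL)$ integers $h\le U$ are divisible by some $m>\sqrt U$.

If $\beta(h)=0$, then $h$ is either one of the numbers $m$ or has a prime factor in $(\LL,U]$. Hence
\beq
\label{eq:4.8}
\#\{h\le U:\ \beta(h)=0\}\ll\sqrt U+\frac U{\log\LL}+\sum_{\LL<p\le U}\frac Up\ll\frac{U\ell}{\log\LL}.
\eeq
If $\beta(h)=1$, then $h$ has no prime factor above $\LL$, because $z\LL>U$. Thus $h=mp^a$ with $p>z$. The case $a\ge2$ accounts for $O(U/z)$ integers, and therefore
\beq
\label{eq:4.9}
\#\{h\le U:\ \beta(h)=1\}\ll\frac U{\log\LL}+\sum_{m\le\sqrt U}\pi\Bigl(\frac Um\Bigr)\ll\frac{U\log z}{\log\LL}.
\eeq

Let $N_j$ be the number of $h\le U$ with $\nu(h)=j$. From \eqref{eq:4.6}, \eqref{eq:4.8} and \eqref{eq:4.9} we get
\beq
\label{eq:4.10}
\E N_0\ll\frac{U\ell^2}{(\log\LL)^2}\ll\frac U{V\log\LL},\qquad
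\E N_1\ll\frac U{\log\LL}+\frac{U\ell^3}{(\log\LL)^2}\ll\frac U{\log\LL}.
\eeq
Further, \eqref{eq:4.3} applied to $\alpha(h)$ and \eqref{eq:4.4} applied to $g(h)=\ell^{-\beta(h)}$ give
\beq
\label{eq:4.11}
\E\sum_{h\le U}\ell^{-\nu(h)}\ll U\exp\Bigl(-\Bigl(1-\frac1\ell\Bigr)\sum_{p\le\LL}\frac1p\Bigr)\ll\frac U{\log\LL}.
\eeq
For $j\ge2$ we have $2^j\ge j+2$, and so $V^{-2^j}\le V^{-2}\ell^{-j}$. The sum in \eqref{eq:4.5} is therefore at most
\[
\frac{N_0}V+\frac{N_1}{V^2}+\frac1{V^2}\sum_{h\le U}\ell^{-\nu(h)}.
\]
By \eqref{eq:4.10} and \eqref{eq:4.11} the expectation of this quantity is $O\bigl(U/(V^2\log\LL)\bigr)$, so some $b$ satisfies \eqref{eq:4.5}.
\end{proof}

\section{Proofs of Theorems 1$'$--3$'$ and Corollary \ref{cor:1}}
\label{sec:5}

Let $X$ be large and let $r$ satisfy \eqref{eq:2.1}. In all three proofs we use the notation \eqref{eq:3.1} and \eqref{eq:4.1} with
\beq
\label{eq:5.1}
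N=X^{1/3},\qquad V=(\log\LL)^{2^{1-r}}.
\eeq
Then
\beq
\label{eq:5.2}
W\le4^\LL<X^{1/2},\qquad V\le(\log_2X)^{2^{1-r}}\le2V.
\eeq
Since $\ell\sim\log_3X$, the condition \eqref{eq:2.1} gives $\log V=2^{1-r}\ell\ge(2+o(1))\log_4X$. Thus $V\ge\ell\ge300$, as required in \eqref{eq:4.1} and in the first part of \eqref{eq:3.4}.

Our construction produces $r$ distinct prime factors not exceeding $Z$. One further prime factor comes from the following observation. Given a constant $C\ge1$, call an integer $m$ with $|m|\le X^C$ \emph{exceptional} if $m=0$, or if $m$ has at most $r$ distinct prime factors and none of them exceeds $Z$. Since $r\le\log\LL$, the number of exceptional integers is at most
\beq
\label{eq:5.3}
1+2(2CZ\log X)^r\le\exp(\LL^{1/3})=N^{o(1)}.
\eeq
An integer with $|m|\le X^C$ which is not exceptional and is divisible by $r$ distinct primes up to $Z$ has more than $r$ distinct prime factors.

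\begin{proof}[Proof of Theorem 1$'$]
Let $U=\lfloor c\LL V^2\rfloor$ with a small absolute constant $c\in(0,1)$. Since $r\ge2$, we have $V\le(\log\LL)^{1/2}$ and $\LL\le U\le\LL\log\LL$. Take $b$ and $\nu(h)$ from Lemma \ref{lem:5}, and let
\[
\NN=\{n\in(X/8,X/4]:\ n\equiv b\ (\mathrm{mod}\ W)\}.
\]
Let $\PP$ consist of all primes in $(w,Z]$. Then $|\NN|\ge N$ by \eqref{eq:5.2}, and the left side of \eqref{eq:3.3} is at most $1$.

As indices in the Proposition we use those $h\in[1,U]$ for which $\nu(h)<r$, with
\[
s_h=r-\nu(h),\qquad A_{p,h}=\{-h\bmod p\}.
\]
These sets are disjoint because $p>w>U$. Here $\rho(p)=B=1$, and \eqref{eq:3.2} follows from the theorem of Mertens. By Lemma \ref{lem:5},
\[
\sum_h\frac1{V_h}\le\sum_{h\le U}V^{-2^{\nu(h)}}\ll\frac{c\LL}{\log\LL},
\]
so \eqref{eq:3.4} holds if $c$ is small enough.

We obtain at least $\sqrt N$ integers $n\in\NN$ for which each of $n+1,\dots,n+U$ has at least $r$ distinct prime factors up to $Z$. By \eqref{eq:5.3} with $C=1$, only $N^{o(1)}$ values of $n$ make one of these numbers exceptional. Hence for some $n\in(X/8,X/4]$
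\beq
\label{eq:5.4}
\omega(n+h)>r\qquad(1\le h\le U).
\eeq
There is a prime in $(X/2,X]$, and $n+U<X/2$. So $G_r(X)>U$, and \eqref{eq:1.7} follows from \eqref{eq:5.2}. The index of a gap counted by $G_r(X)$ is at most $X$, so \eqref{eq:1.7} implies \eqref{eq:1.3} for $r\ge2$. The case $r=1$ of \eqref{eq:1.3} follows from the case $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem 2$'$]
Let $g\in\mathbb Z[x]$ be a primitive irreducible factor of $f$ of degree $B\ge1$. By Gauss's lemma $g$ divides $f$ in $\mathbb Z[x]$. Let $\rho(p)\le B$ be the number of roots of $g$ modulo $p$. Landau's prime ideal theorem \cite{Lan} implies
\beq
\label{eq:5.5}
\sum_{p\le v}\frac{\rho(p)}p=\log_2v+C_g+o(1)\qquad(v\to\infty).
\eeq

Choose $b$ uniformly modulo $W$, and put $\nu(h)=\#\{p\le\LL:\ p\mid g(b+h)\}$. By \eqref{eq:5.5}, Lemma \ref{lem:4} applies to each $\nu(h)$ with a constant $K$ depending only on $g$. By \eqref{eq:1.8} and \eqref{eq:5.2} we have $|\HH|\le6c_f\LL V$. If $c_f$ is small enough, then $|\HH|\le\LL^2$, and we can fix $b$ so that
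\beq
\label{eq:5.6}
\sum_{h\in\HH}V^{-2^{\nu(h)}}\le\frac{e^{K+1}|\HH|}{V\log\LL}\le\frac{c_0\LL}{\log\LL}.
\eeq

For distinct $h,h'\in\HH$ the polynomials $g(x+h)$ and $g(x+h')$ are irreducible and not proportional. Their resultant is therefore a non-zero integer, of size $O_g(X^{B^2})$. All these resultants together have $O_g(\LL^5)$ prime factors. Let $\PP$ be the set of primes in $(w,Z]$ with $\rho(p)\ge1$ which divide none of them. The omitted primes above $w$ contribute $O_g(\LL^5/w)=o(1)$ to the sum in \eqref{eq:5.5}, so \eqref{eq:3.2} holds. For $p\in\PP$ the sets
\[
A_{p,h}=\{n\bmod p:\ g(n+h)\equiv0\ (\mathrm{mod}\ p)\}\qquad(h\in\HH)
\]
are pairwise disjoint and have $\rho(p)$ elements each.

We apply the Proposition to $\NN=\{n\in(X,2X]:\ n\equiv b\ (\mathrm{mod}\ W)\}$ and to the indices $h\in\HH$ with $s_h=r-\nu(h)\ge1$. It gives at least $\sqrt N$ integers $n$ for which every $f(n+h)$, $h\in\HH$, is divisible by $r$ distinct primes up to $Z$. The polynomial $f$ takes each value at most $\deg f$ times. So by \eqref{eq:5.3} with $C=\deg f+1$, only $N^{o(1)}$ of these $n$ make some $f(n+h)$ exceptional. Any of the others has the required property.
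\end{proof}

\begin{proof}[Proof of Theorem 3$'$]
Here $X=q$. Let $W_q$ be the product of the primes $p\le\LL$ not dividing $q$, and let
\[
U=\Bigl\lfloor c\,\frac{\varphi(q)}q\,\LL V\Bigr\rfloor
\]
with a small absolute constant $c\in(0,1)$. Since $\varphi(q)/q\gg1/\log_2q$, we have $1\le U\le\LL^2$. Choose $b$ uniformly modulo $W_q$, and for $0\le h<U$ let $\nu(h)$ be the number of primes dividing both $W_q$ and $b+hq$. Then
\[
\E\nu(h)\ge\sum_{p\le\LL}\frac1p-\sum_{p\mid q}\frac1p\ge\ell-\log\frac q{\varphi(q)}-O(1).
\]
By Lemma \ref{lem:4} we can fix $b$ so that
\beq
\label{eq:5.7}
\sum_{0\le h<U}V^{-2^{\nu(h)}}\ll\frac q{\varphi(q)}\cdot\frac U{V\log\LL}\le\frac{c\LL}{\log\LL}.
\eeq

Let $\PP$ be the set of primes in $(w,Z]$ not dividing $q$, and let $\rho(p)=B=1$. Only $O(\LL)$ primes are omitted, so \eqref{eq:3.2} holds. For $p\in\PP$ the sets $A_{p,h}=\{-hq\bmod p\}$, $0\le h<U$, are disjoint. Put
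\[
\NN=\{1\le a\le q:\ (a,q)=1,\ a\equiv b\ (\mathrm{mod}\ W_q)\}.
\]
For $d\mid\Pi$ the numbers $d$, $W_q$, $q$ are pairwise coprime. By inclusion and exclusion, the number of elements of $\NN$ in any class modulo $d$ differs from $\varphi(q)/(dW_q)$ by at most $2^{\omega(q)}=q^{o(1)}$. This gives $|\NN|\ge N$ and \eqref{eq:3.3}.

If $c$ is small enough, then by \eqref{eq:5.7} the Proposition applies to the indices $h$ with $s_h=r-\nu(h)\ge1$. Using \eqref{eq:5.3} with $C=2$ as before, we find an $a\in\NN$ such that
\[
\omega(a+hq)>r\qquad(0\le h<U).
\]
These numbers $a+hq$ are all the positive integers up to $Uq$ in the class of $a$. Now \eqref{eq:1.9} follows from \eqref{eq:5.2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Let $x$ be large, $X=x/2$ and $\HH=\{-a:\ a\in\mathcal A,\ a\le x\}$, and let $f$ be the identity polynomial. If \eqref{eq:1.8} were true, Theorem \ref{th:2} would give an $n\in(x/2,x]$ for which no difference $n-a$, $a\in\mathcal A$, belongs to the sequence \eqref{eq:1.1}. This contradicts the hypothesis, so \eqref{eq:1.10} holds.
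\end{proof}

\begin{remark}
The primes used in \eqref{eq:5.4} range up to $\exp(\LL^{1/4})$, far beyond the length of the interval. The problem of covering $[1,y]$ many times with the primes $p\le y$ alone is therefore left open by our method.
\end{remark}

\end{document}
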